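# A Short Proof of the Sampling Theorem for Unions of Equispaced Hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a field on $\mathbb R^d$, bandlimited to a compact convex set $\Omega$, is measured on several families of equispaced parallel hyperplanes with linearly independent normals. Unnikrishnan and Vetterli showed that perfect reconstruction is governed by whether a certain parallelepiped can be translated into $\Omega$. We give a short, self-contained proof of their theorem. It rests on one fact about a single family: a field that vanishes there can be divided by a complex sinusoidal factor, and the quotient is bandlimited to the intersection of $\Omega$ with a translate of $\Omega$. This intersection is convex, so the division can be repeated.

The argument also decides the case of critical sampling, which the original theorem leaves out. With one further lemma it applies to any number of pairwise non-parallel families.

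## I. Introduction

### A. Problem description

A sensor that sweeps the plane along equispaced parallel lines can sample finely along each line, but it records nothing between the lines. If the lines are far apart, its measurements of a bandlimited field are aliased. A second sweep in another direction may resolve the ambiguity, even if that sweep is aliased too. The same situation arises when a volume is imaged along several stacks of parallel planes.

Unnikrishnan and Vetterli [1] determined when such measurements identify the field. Their main theorem is stated for lines in $\mathbb R^2$ in [1, Thm. 2.4] and for hyperplanes in $\mathbb R^d$ in [1, Thm. 4.3]. Their proof handles all the families together. It restricts the spectrum to the cosets of a lattice and writes the aliasing relations as a linear system on a lattice-convex set. The system is then shown to be uniquely solvable by two nested inductions, on the rank of the lattice and on the number of layers of the set.

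We instead remove the families one at a time. Each step consists of writing a vanishing sum as two halves that cancel.

### B. Main results

- A proof of [1, Thms. 2.4 and 4.3], sharpened to an equivalence and with an explicit uniformly discrete set of sample points (Theorem 2.2). Apart from basic properties of the Fourier transform, its only analytic input is the completeness of the Fourier basis on a box.
- A short deduction of the optimality of a single family [1, Thms. 3.2 and 4.4], which shows that the optimum is attained (Theorem 3.1).
- The same reconstruction criterion for any number of pairwise non-parallel families (Theorem 4.1). For linearly dependent normals, [1] proves only necessity.

### C. Related work

Dividing by a sinusoid is an established device in sampling theory. Behmard and Faridani [2] and Behmard, Faridani and Walnut [3] use it to reconstruct fields recursively from unions of shifted lattices, assuming that the spectrum has a compatible decomposition. The idea of placing the later samples away from the zeros of the divisor is also theirs. Walnut [4] applied the method to symmetric polygons, and Debernardi and Lev [5] to zonotopes, in order to construct exponential bases.

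The closest antecedent of our Lemma B.1 is [5, Lemma 4.1]. It uses one-sided sums of the spectrum, as we do, to write a field with zonotope spectrum as a multiple of a sine plus a remainder. We observe that for an arbitrary convex spectrum, and a field that vanishes on the samples, no remainder or decomposition is needed. Convexity alone locates the spectrum of the quotient, and iteration produces exactly the criterion of [1].

Two other known methods bear on the problem. The linear systems in [1] are line-sum problems of discrete tomography. Hajdu and Tijdeman [6, Thm. 3.1] solve these on convex lattice sets by combining an algebraic structure theorem for boxes with an ordered elimination. Rashkovskii, Ulanovskii and Zlotnikov [7, Thm. 2] treat one family of irregularly spaced lines, using division of entire functions and the multidimensional Titchmarsh convolution theorem. Our proof uses none of these tools. Stable sampling on parallel lines in $\mathbb R^d$ is studied in [8].

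### D. Notations and conventions

Throughout, $d\ge2$ and $\Omega\subset\mathbb R^d$ is compact and convex, with interior $\Omega^\circ$. The coordinate vectors are $e_1,\dots,e_d$. For a bounded convex set $K$, the space $\mathcal B_K$ consists of the fields

$$
f(r)=\frac1{(2\pi)^d}\int_{\mathbb R^d}F(\omega)\,e^{\mathrm i\langle\omega,r\rangle}\,d\omega \tag{1}
$$

whose spectrum $F\in L^2(\mathbb R^d)$ vanishes almost everywhere outside $K$. These fields are bounded and continuous. The boundary of a convex set has measure zero, so $\mathcal B_\Omega=\mathcal B_{\Omega^\circ}$. A set is *uniformly discrete* if the distances between its distinct points have a positive lower bound.

### E. Outline

Section II states the sampling theorem, whose entire proof is in Appendices A and B. Sections III and IV treat optimality and dependent normals. The proof of the sampling theorem uses nothing from these two sections. Section V concludes.

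## II. Sampling on unions of uniform sets

### A. Preliminaries

For $1\le j\le N$, fix a unit vector $h_j$, a spacing $\Delta_j>0$ and an offset $w_j\in\mathbb R^d$. Put $u_j=2\pi h_j/\Delta_j$. The corresponding *uniform set* of hyperplanes is

$$
P_j=\{r\in\mathbb R^d:\langle u_j,r-w_j\rangle\in2\pi\mathbb Z\}.
$$

It is the zero set of

$$
\phi_j(r)=1-e^{\mathrm i\langle u_j,\,r-w_j\rangle}.
$$

We sample on $P=P_1\cup\dots\cup P_N$, and use the following notion from [1].

**Definition 2.1.** The set $P$ is *Nyquist* for $\Omega$ if it contains a uniformly discrete set $\Lambda$ such that each $f\in\mathcal B_\Omega$ is determined by its values on $\Lambda$. Equivalently, the only $f\in\mathcal B_\Omega$ that vanishes on $\Lambda$ is $f=0$.

For trajectories in $\mathbb R^2$, [1] also requires *non-degeneracy*. This means that the part of $P$ in a disc of radius $a$ can be covered by one continuous curve whose length exceeds that of this part by $o(a^2)$.

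The criterion involves the finite set

$$
\mathcal Q=\{\pm\tfrac12u_1\pm\dots\pm\tfrac12u_N\},
$$

where all choices of signs are allowed. To test whether $\mathcal Q$ fits inside $\Omega^\circ$, define

$$
K_0=\Omega^\circ,\qquad K_j=K_{j-1}\cap(K_{j-1}-u_j). \tag{2}
$$

These sets are open and convex, and possibly empty. A point $\omega$ lies in $K_N$ exactly when $\omega+\sum_j k_ju_j\in\Omega^\circ$ for all $k\in\{0,1\}^N$. These points form a translate of $\mathcal Q$. Hence

$$
K_N=\emptyset\iff\text{no translate of }\mathcal Q\text{ lies in }\Omega^\circ. \tag{3}
$$

### B. Conditions for perfect reconstruction

The necessary condition holds with no assumption on the normals.

**Proposition 2.1.** *If a translate of $\mathcal Q$ lies in $\Omega^\circ$, then $P$ is not Nyquist for $\Omega$.*

The reason, detailed in Appendix A, is that multiplication by $\phi_j$ maps $\mathcal B_{K_j}$ into $\mathcal B_{K_{j-1}}$. Sufficiency comes from undoing this multiplication.

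**Theorem 2.2.** *Let $\Omega\subset\mathbb R^d$ be compact and convex, and let $h_1,\dots,h_N$ be linearly independent. Then $P$ is Nyquist for $\Omega$ if and only if no translate of $\mathcal Q$ lies in $\Omega^\circ$. When $d=2$, the set $P$ is always non-degenerate.*

Appendix B contains the proof. The theorems of [1] assert that $P$ is Nyquist if no translate of $\mathcal Q$ lies in $\Omega$, and that it is not Nyquist if some translate lies in $\Omega^\circ$. Theorem 2.2 implies both assertions. It also shows that reconstruction is possible in the critical case, where $\mathcal Q$ fits in $\Omega$ but not in $\Omega^\circ$.

**Example 2.1 (A triangle at critical spacing).** Let $\Omega=\{\omega\in\mathbb R^2:\omega_2\ge0,\ |\omega_1|+\omega_2\le\rho\}$, with $u_1=(0,\rho/2)$ and $u_2=(\rho,0)$. This is the critical configuration of [1, Example 2.1(ii)], in which some frequencies are aliased by both families. Here

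$$
K_1=\{\omega:\omega_2>0,\ |\omega_1|+\omega_2<\rho/2\}.
$$

No two points of $K_1$ differ by $u_2$. Thus $K_2=\emptyset$, and $P$ is Nyquist.

## III. Optimal sampling sets

The set $P_j$ has $(d-1)$-dimensional volume $1/\Delta_j$ per unit volume of space. As in [1], the cost of sampling on $P$ is the total

$$
\mu(P)=\sum_{j=1}^N\frac1{\Delta_j}=\frac1{2\pi}\sum_{j=1}^N\|u_j\|.
$$

It is called the manifold density, or the path density when $d=2$. Let $\mathcal W$ be the width of $\Omega$, that is, the least distance between two parallel hyperplanes enclosing $\Omega$. Let $\hat h$ be a unit normal for which this minimum is attained. We assume $\Omega^\circ\neq\emptyset$, since otherwise $\mathcal B_\Omega=\{0\}$.

**Theorem 3.1.** *Every finite union $P$ of uniform sets that is Nyquist for $\Omega$ satisfies $\mu(P)\ge\mathcal W/2\pi$. A single uniform set with normal $\hat h$ and spacing $\Delta\le2\pi/\mathcal W$ is Nyquist for $\Omega$. In particular, the lower bound is attained.*

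The proof, in Appendix C, averages chords of $\Omega$ to produce a translate of $\mathcal Q$.

## IV. Generalization to dependent normals

Theorem 2.2 allows at most $d$ families, which excludes a triangular grid in the plane. However, its proof uses independence only to choose the sample points, and these can be chosen in another way.

**Theorem 4.1.** *Let $N$ be arbitrary, and suppose that no two of $h_1,\dots,h_N$ are parallel. Then*

$$
\{f\in\mathcal B_\Omega: f=0\text{ on }P\}=\phi_1\cdots\phi_N\,\mathcal B_{K_N}. \tag{4}
$$

*Moreover, $P$ is Nyquist for $\Omega$ if and only if no translate of $\mathcal Q$ lies in $\Omega^\circ$.*

Appendix D gives the proof. The one additional ingredient is Bernstein's inequality.

**Example 4.1 (Triangular grids).** Take three families of lines in $\mathbb R^2$ with common spacing $\Delta$ and $h_1+h_2+h_3=0$. Then $\mathcal Q=\{0,\pm u_1,\pm u_2,\pm u_3\}$. If $\Omega$ is a disc of radius $\rho$, the grid is Nyquist exactly when $\Delta\le2\pi/\rho$, whatever the offsets.

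## V. Conclusion and future work

Each family of hyperplanes shrinks the spectrum that remains to be determined from $K$ to $K\cap(K-u_j)$. The sampling theorem of [1] says that reconstruction is possible when nothing is left. Table I lists what each result needs.

| Result | Normals | Ingredients |
|---|---|---|
| Proposition 2.1 | arbitrary | multiplication by $\phi_j$ |
| Theorem 2.2 | independent | Proposition 2.1 and division by $\phi_j$ |
| Theorem 3.1 | arbitrary | the two results above and an average of chords |
| Theorem 4.1 | pairwise non-parallel | multiplication, division and Bernstein's inequality |

*Table I. The results and their ingredients.*

We have not revisited the results of [1] on circles, spirals, trajectories through lattices, or lines in $\mathbb R^d$ with $d\ge3$. It would be useful to have an equally elementary argument for irregularly spaced hyperplanes, where the divisor is no longer periodic.

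## Appendix

### A. Proof of Proposition 2.1

If $g$ has spectrum $G$, then $\phi_jg$ has spectrum $G(\omega)-e^{-\mathrm i\langle u_j,w_j\rangle}G(\omega-u_j)$. By (2), both $K_j$ and $K_j+u_j$ lie in $K_{j-1}$. Therefore

$$
\phi_j\,\mathcal B_{K_j}\subset\mathcal B_{K_{j-1}}. \tag{5}
$$

By (3), the open set $K_N$ is nonempty, so there is a nonzero $g\in\mathcal B_{K_N}$. The field $\phi_1\cdots\phi_N\,g$ lies in $\mathcal B_\Omega$ by (5), and it vanishes on $P$. It is nonzero because each $\phi_j$ vanishes only on a set of measure zero. $\blacksquare$

### B. Proof of Theorem 2.2

For a positive integer $M$ and $1\le j\le d$, let

$$
\Lambda_j=\{r\in\mathbb R^d:\ r_j\in\mathbb Z,\ \ Mr_l\in\mathbb Z+\tfrac12\text{ for all }l\ne j\}.
$$

**Lemma B.1 (Division).** *Let $K\subset(-\pi M,\pi M)^d$ be convex, and let $u=2\pi e_j$. If $f\in\mathcal B_K$ vanishes on $\Lambda_j$, then*

$$
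f(r)=(1-e^{2\pi\mathrm i r_j})\,g(r)\qquad\text{for some }g\in\mathcal B_{K\cap(K-u)}.
$$

*Proof.* We may take $j=1$, and take $F$ to be zero everywhere outside $K$. Let $D=[0,2\pi)\times(-\pi M,\pi M)^{d-1}$. The translates $D+ku$, $k\in\mathbb Z$, are disjoint, and finitely many of them cover $K$. For $\lambda\in\Lambda_1$ the function $e^{\mathrm i\langle\omega,\lambda\rangle}$ has period $u$, so (1) gives

$$
\int_D\Big(\sum_{k\in\mathbb Z}F(\omega+ku)\Big)e^{\mathrm i\langle\omega,\lambda\rangle}\,d\omega=(2\pi)^df(\lambda)=0.
$$

These exponentials are the Fourier basis of $L^2(D)$, multiplied by one fixed function of modulus one. Hence the sum in parentheses vanishes almost everywhere on $D$. It has period $u$ and is zero outside $D+\mathbb Zu$, so it vanishes almost everywhere on $\mathbb R^d$.

Now cut the sum in two. For almost every $\omega$,

$$
G(\omega):=\sum_{k\le0}F(\omega+ku)=-\sum_{k\ge1}F(\omega+ku). \tag{6}
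$$

If $G(\omega)\ne0$ at such a point, then each sum has a nonzero term. So $K$ contains a point $\omega+ku$ with $k\le0$ and another with $k\ge1$. By convexity, $K$ contains both $\omega$ and $\omega+u$.

Thus $G$ vanishes almost everywhere outside $K\cap(K-u)$. On $K$ only the terms with $|k|<M$ contribute, so $G\in L^2$. Finally, the definition of $G$ gives $F(\omega)=G(\omega)-G(\omega-u)$, and substituting this in (1) yields the factorization. $\blacksquare$

*Proof of the criterion.* By Proposition 2.1 and (3), it remains to show that $P$ is Nyquist when $K_N=\emptyset$.

Since the $u_j$ are independent, the functions $\langle u_j,r-w_j\rangle/2\pi$ are the first $N$ coordinates of an invertible affine map $r\mapsto Lr+b$. This change of variables preserves uniform discreteness, and it transforms $\Omega$ and all the $u_j$ by the same linear map $L^{-T}$. We may therefore assume that $u_j=2\pi e_j$ and $w_j=0$, so that $\phi_j(r)=1-e^{2\pi\mathrm i r_j}$.

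Choose $M$ with $\Omega\subset(-\pi M,\pi M)^d$, and set $\Lambda=\Lambda_1\cup\dots\cup\Lambda_N\subset P$. This set is uniformly discrete, because it lies in $\frac1{2M}\mathbb Z^d$. For $l\ne j$, the $j$-th coordinate of a point of $\Lambda_l$ is never an integer. Hence $\phi_j$ has no zero on $\Lambda_l$.

Let $f\in\mathcal B_\Omega=\mathcal B_{K_0}$ vanish on $\Lambda$. Lemma B.1 gives $f=\phi_1g_1$ with $g_1\in\mathcal B_{K_1}$, and $g_1$ still vanishes on $\Lambda_2,\dots,\Lambda_N$. Since $K_1$ is convex, the lemma applies to $g_1$ with $j=2$, and so on. After $N$ steps,

$$
f=\phi_1\cdots\phi_N\,g_N,\qquad g_N\in\mathcal B_{K_N}=\{0\}.
$$

So $f=0$, and $P$ is Nyquist.

*Non-degeneracy for $d=2$.* In a disc of radius $a$, traverse the chords of $P_j$ in order and in alternating directions, passing from each chord to the next along the circle. The connecting arcs do not overlap, so their total length is at most $2\pi a$. Join the resulting curves for the different $j$ by segments of length at most $2a$. The total excess length is at most $N(2\pi+2)a=o(a^2)$. $\blacksquare$

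### C. Proof of Theorem 3.1

Write $K=\Omega^\circ$. Any two points $x,y\in K$ satisfy $\langle x-y,\hat h\rangle<\mathcal W$. So if $\Delta\le2\pi/\mathcal W$, no two points of $K$ differ by $2\pi\hat h/\Delta$. Theorem 2.2 with $N=1$ shows that the corresponding uniform set is Nyquist.

For the lower bound, we first note that the convex set $K-K$ contains every vector of norm less than $\mathcal W$. Indeed, if $z\notin K-K$, then separation gives a unit vector $\theta$ with

$$
\|z\|\ge\langle z,\theta\rangle\ge\sup_{x,y\in K}\langle x-y,\theta\rangle\ge\mathcal W.
$$

Suppose that $T:=\sum_j\|u_j\|<\mathcal W$. Then for each $j$ there is a point $a_j\in K$ with $a_j+Th_j\in K$. The weights $t_j=\|u_j\|/T$ sum to one. By convexity, for every $k\in\{0,1\}^N$,

$$
\sum_jt_ja_j+\sum_jk_ju_j=\sum_jt_j\,(a_j+k_jTh_j)\in K.
$$

Thus a translate of $\mathcal Q$ lies in $\Omega^\circ$, and Proposition 2.1 shows that $P$ is not Nyquist. $\blacksquare$

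*Remark.* In [1] the lower bound is deduced from the claim that $\mathcal Q$ has diameter at least $\mathcal W$ whenever it does not fit in $\Omega^\circ$. That claim can fail when $\Omega$ is not symmetric. The triangle with vertices $(0,0),(1,0),(0,1)$ has width $1/\sqrt2$. Its interior contains no translate of $\mathcal Q=\{(\pm\frac13,0),(0,\pm\frac13)\}$, whose diameter is only $2/3$. The averaging argument avoids this step.

### D. Proof of Theorem 4.1

We use Bernstein's inequality [9, Ch. 11] in the following form. If $\psi(t)=\int_{[-\rho,\rho]}e^{\mathrm i\xi t}\,d\nu(\xi)$ for a finite complex measure $\nu$, then $\sup_{\mathbb R}|\psi'|\le\rho\sup_{\mathbb R}|\psi|$. Its use for discretizing a sampling set is standard (see [7, Prop. 1]). Here we apply it only along lines contained in $P$.

**Lemma D.1.** *If no two of the $h_j$ are parallel, there is a uniformly discrete set $\Lambda\subset P$ such that every $f\in\mathcal B_\Omega$ that vanishes on $\Lambda$ vanishes on $P$.*

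*Proof.* Choose $\rho>0$ with $\|\omega\|\le\rho$ on $\Omega$. Let $\sigma\in(0,1]$ be a lower bound for the sines of the angles between distinct normals. Fix

$$
0<\eta<\min\{\Delta_1,\dots,\Delta_N,\ \sigma/(3\rho)\}.
$$

Let $\Lambda$ be a maximal subset of $P$ whose points are at least $\eta$ apart.

Suppose that $f\in\mathcal B_\Omega$ vanishes on $\Lambda$, and put $m=\sup_P|f|<\infty$. By (1) and Bernstein's inequality, $f$ is Lipschitz with constant $\rho m$ on every line contained in $P$.

Given $x\in P$, maximality provides $\lambda\in\Lambda$ with $\|x-\lambda\|<\eta$. Let $H\ni x$ and $H'\ni\lambda$ be hyperplanes of $P$. There is a point $y\in H\cap H'$ with $\|x-y\|\le\eta/\sigma$:

- If $H$ and $H'$ are parallel, they belong to the same family. They coincide because $\eta$ is smaller than its spacing, and we take $y=x$.
- If they meet at an angle $\alpha$, the point $y\in H\cap H'$ nearest to $x$ satisfies $\|x-y\|=\operatorname{dist}(x,H')/\sin\alpha\le\eta/\sigma$.

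The segments $[x,y]\subset H$ and $[y,\lambda]\subset H'$ have total length at most $\eta+2\eta/\sigma\le3\eta/\sigma$. Since $f(\lambda)=0$, we obtain $|f(x)|\le(3\rho\eta/\sigma)\,m$. As $3\rho\eta/\sigma<1$, taking the supremum over $x\in P$ gives $m=0$. $\blacksquare$

We now prove (4). The inclusion $\supset$ follows from (5).

For the other inclusion, suppose that $g\in\mathcal B_{K_{j-1}}$ vanishes on $P_j,\dots,P_N$. Apply the change of variables of Appendix B to the single family $P_j$, and use Lemma B.1 with $M$ large enough. In the original coordinates this gives $g=\phi_j\tilde g$ with $\tilde g\in\mathcal B_{K_j}$. For $l>j$, the quotient $\tilde g$ vanishes on $P_l\setminus P_j$. This set is dense in $P_l$ because $h_l$ and $h_j$ are not parallel, so $\tilde g$ vanishes on $P_l$ by continuity. Taking $j=1,\dots,N$ in turn proves (4).

If no translate of $\mathcal Q$ lies in $\Omega^\circ$, then (3) and (4) show that only the zero field vanishes on $P$. By Lemma D.1, $P$ is Nyquist. The converse is Proposition 2.1. $\blacksquare$

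## References

[1] J. Unnikrishnan and M. Vetterli, "Sampling high-dimensional bandlimited fields on low-dimensional manifolds," *IEEE Trans. Inf. Theory*, vol. 59, 2013. arXiv:1112.0136.

[2] H. Behmard and A. Faridani, "Sampling of bandlimited functions on unions of shifted lattices," *J. Fourier Anal. Appl.*, vol. 8, 2002.

[3] H. Behmard, A. Faridani and D. Walnut, "Construction of sampling theorems for unions of shifted lattices," *Sampl. Theory Signal Image Process.*, vol. 5, 2006.

[4] D. Walnut, "A sampling theorem for symmetric polygons," in *Proc. Int. Conf. Sampling Theory and Applications (SampTA)*, 2017.

[5] A. Debernardi and N. Lev, "Riesz bases of exponentials for convex polytopes with symmetric faces," arXiv:1907.04561.

[6] L. Hajdu and R. Tijdeman, "Bounds for approximate discrete tomography solutions," arXiv:1207.3933.

[7] A. Rashkovskii, A. Ulanovskii and I. Zlotnikov, "On 2-dimensional mobile sampling," arXiv:2005.11193.

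[8] K. Gröchenig, J. L. Romero, J. Unnikrishnan and M. Vetterli, "On minimal trajectories for mobile sampling of bandlimited fields," arXiv:1312.7794.

[9] R. P. Boas, *Entire Functions*. New York: Academic Press, 1954.
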